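\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Comment on the Hellmann-Feynman theorem for fixed-node wave
functions with singular nodal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

Huang, Needs and Rajagopal~\cite{huang} showed, in response to Schautz
and Flad~\cite{schautz}, that moving the nodes adds a term to the
Hellmann-Feynman expression for the derivative of the fixed-node
diffusion quantum Monte Carlo (DMC) energy. This term was later
written as an integral over the nodal surface~\cite{reply,badinski},
which is an instance of Hadamard's formula, and it underlies work on
forces and node optimisation~\cite{review,mcfarland}. The derivations
treat the node as a smooth surface which is displaced smoothly. The
most precise statement known to us, that of Rousset~\cite{rousset},
assumes a smooth potential and smooth pockets moved by
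diffeomorphisms. Related results for planar domains with
corners~\cite{corners} also use diffeomorphisms.

No system of four or more electrons has such a smooth node. Where
electrons $i$ and $j$ of equal spin coincide, a normal vector $\nu$ to
the node must be reversed by their exchange. Hence $\nu_i=-\nu_j$ and
all its other components vanish, which cannot hold for two different
pairs at once. Moreover, a small change in the trial function can join
or separate pockets. In this comment we prove that the surface formula
is nevertheless exact for periodic Coulomb systems, with singular
nodes and changes of topology allowed, provided that the unperturbed
trial function obeys one differential inequality. We show that this
inequality holds for all determinants of eigenfunctions of a local
one-electron Hamiltonian, and for almost all determinantal expansions
in plane waves or Gaussians. We also show that without it the surface
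formula can be false, even when the integral converges and the energy
is analytic.

Consider $N$ electrons in a periodic cell of any size, so that the
configuration ${\bf r}$ lies on a flat torus of dimension $n=3N$. Wave
functions are real. Permutations act on electrons of equal spin, of
which there are at least two. We write $f^\pm=\max(\pm f,0)$, and $C$
denotes constants independent of the small parameter $\lambda$. The
Hamiltonian is $\hat H_\lambda=-\frac12\nabla^2+V_\lambda$, where
$V_\lambda$ is symmetric and has the following properties:
\begin{enumerate}
\item[(a)] $(V_\lambda-V_0)/\lambda$ tends to a function $V'$ in $L^1$;
\item[(b)] $\int|V_\lambda|f^2\le\eta\int|\nabla f|^2+(C/\eta)\int f^2$
for all $f\in H^1$ and $0<\eta\le1$;
\item[(c)] $V_\lambda-\frac12\nabla^2F_\lambda$ is bounded for some
symmetric Lipschitz function $F_\lambda$.
\end{enumerate}
These hold for periodic Coulomb interactions with smoothly moving
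point nuclei and a smoothly varying bounded external potential.
Property (a) holds because $1/r$ has a locally integrable gradient,
(b) follows from Hardy's inequality, and in (c) $e^{F_\lambda}$ is the
usual cusp factor~\cite{cusp}. By (c), if $\psi$ solves the
Schr\"odinger equation then $e^{-F_\lambda}\psi$ solves an equation
whose lower-order coefficients are bounded. It is therefore
$C^{1,\alpha}$ up to any $C^{1,\alpha}$ piece of boundary on which it
vanishes (Ref.~\cite{gt}, Corollary 8.36).

The nodes are fixed by continuous antisymmetric functions with
\begin{equation}
\label{family}
\Phi_\lambda=\Phi+\lambda\chi+o(\lambda)\qquad
\mbox{uniformly in }{\bf r}\;.
\end{equation}
Any positive symmetric factor, such as a Jastrow factor, may be
divided out first. The DMC energy $E_{\rm D}(\lambda)$ is the lowest
expectation value of $\hat H_\lambda$ among antisymmetric functions in
$H^1_0(\{\Phi_\lambda\ne0\})$. Our one further assumption is that
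$\Phi$ is a non-zero function in $H^2$ for which, with some constant
$K$,
\begin{equation}
\label{A}
|\nabla^2\Phi|\le K\,(|\nabla\Phi|+|\Phi|)\qquad
\mbox{almost everywhere.}
\end{equation}
Nothing more is required of $\chi$, which may for example add
determinants or introduce backflow.

Equation~\ref{A} says that $\Phi$ solves a linear equation with bounded
lower-order coefficients. Thus $\nabla^2\Phi$ is bounded and
$\Phi\in W^{2,p}\cap C^{1,\alpha}$ for all $p<\infty$ and $\alpha<1$.
The node consists of a $C^{1,\alpha}$ hypersurface
$\Gamma=\{\Phi=0,\nabla\Phi\ne0\}$ and a singular set
$\Sigma=\{\Phi=0,\nabla\Phi=0\}$. Such solutions obey the doubling
inequality $\int_{2B}\Phi^2\le C\int_B\Phi^2$ for all balls
$B$~\cite{garofalo}. The maximum of $\Phi^2$ on $B$ is bounded by a
multiple of its mean on $2B$, and hence of its mean on $B$. This
reverse H\"older inequality makes $\Phi^2$ a Muckenhoupt
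weight~\cite{coifman}, so that
\begin{equation}
\label{negative}
\int|\Phi|^{-\delta}\,d{\bf r}<\infty\qquad\mbox{for some }\delta>0\;.
\end{equation}

The permutations sort the pockets of $\Phi$ into classes. Since the
spectrum is discrete, only finitely many classes, $k=1,\dots,\ell$,
attain the energy $E_0=E_{\rm D}(0)$. Let $\Psi_k$ be the normalised
antisymmetric ground state which is supported on class $k$ and has the
sign of $\Phi$. The tiling property~\cite{ceperley}, assumed in
Ref.~\cite{huang}, implies $\ell=1$, but we do not need it. Our main
result is the following.

{\it (I) If $\Phi$ satisfies Eq.~\ref{A}, each ratio $\Psi_k/\Phi$ is
bounded and has limits $u_+$ and $u_-$ on the positive and negative
sides of $\Gamma$. The integrals in}
\begin{equation}
\label{main}
d_k=\int\Psi_k^2\,V'\,d{\bf r}
-\frac12\int_\Gamma(u_+^2-u_-^2)\,\chi\,|\nabla\Phi|\,dS
\end{equation}
{\it converge absolutely. At $\lambda=0$ the right derivative of
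$E_{\rm D}$ is $\min_kd_k$ and the left derivative is $\max_kd_k$. In
particular, $dE_{\rm D}/d\lambda=d_1$ if $\ell=1$.}

To prove this we first take $\lambda>0$ and simplify the perturbed
pockets. By antisymmetry, $E_{\rm D}(\lambda)$ is the lowest Dirichlet
eigenvalue $E_\lambda$ on $\Omega_\lambda=\{\Phi_\lambda>0\}$. By
mollifying $\Phi_\lambda$ and adding constants chosen with Sard's
theorem, we can enclose it between two smooth functions which differ
from it by at most $\lambda^2$, are invariant under even permutations,
and have zero as a regular value. Both satisfy Eq.~\ref{family}, and
the eigenvalue is monotonic in the domain. We may therefore replace
$\Phi_\lambda$ by either of them, and assume that $\Omega_\lambda$ has
a smooth boundary for $\lambda>0$. The limiting domain
$\Omega=\{\Phi>0\}$ is unchanged.

Let $\psi_\lambda\ge0$ be a normalised ground state on
$\Omega_\lambda$, invariant under even permutations and extended by
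zero. It is Lipschitz, and Green's formula gives
\begin{equation}
\label{flux}
\int f\,d\mu_\lambda=-\int\left[\tfrac12\nabla\psi_\lambda\cdot\nabla f
+(V_\lambda-E_\lambda)\psi_\lambda f\right]d{\bf r}
\end{equation}
for continuous $f\in H^1$, where $\mu_\lambda$ is the positive measure
$\frac12|\nabla\psi_\lambda|\,dS$ on $\partial\Omega_\lambda$. Every
compact subset of $\Omega$ lies in $\Omega_\lambda$ for small
$\lambda$, so $\limsup E_\lambda\le E_0$. By (b), $E_\lambda$ and the
$H^1$ norm of $\psi_\lambda$ are then bounded.

The central estimate is
\begin{equation}
\label{bound}
0\le\psi_\lambda\le C\,(\Phi^++\lambda)\;.
\end{equation}
We obtain it by Moser's iteration for a ratio of wave functions. Such
ratios have been bounded before, for Dirichlet ground
states~\cite{davies} and for solutions which share a nodal
set~\cite{ratios}. Here the two functions solve different equations
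and have different nodes, and the bound must be uniform in $\lambda$.

Choose $\epsilon=C\lambda\ge\max|\Phi_\lambda-\Phi|$ and put
$G=\Phi+2\epsilon$. On $\Omega_\lambda$ we have $G\ge\epsilon$ and
$G\ge|\Phi|$. Hence $|\nabla^2G|\le K(|\nabla G|+G)$ there, and
$\int_{\Omega_\lambda}G^{-\delta}\le C$ by Eq.~\ref{negative}. For
$p\ge1$ set $w=\psi_\lambda/G$ and $f=Gw^p$, both extended by zero,
and define
\[
M=\int f^2,\qquad X=\int|\nabla f|^2,\qquad
A=\int G^2|\nabla w^p|^2,\qquad J=-\int Gw^{2p}\,\nabla^2G\;.
\]
An integration by parts gives $X=A+J$. Testing the equation for
$\psi_\lambda$ with $Gw^{2p-1}$ gives
\[
\frac{2p-1}{p^2}\,A+J=-2\int(V_\lambda-E_\lambda)f^2\;.
\]
Put $Y=X+A=2A+J$. Since $w^p\nabla G=\nabla f-G\nabla w^p$, we have
$|J|\le K\sqrt{2MY}+KM$. Since $(2p-1)/p^2\ge1/p$, property (b) then
yields
\[
Y\le3p|J|+4p\int|V_\lambda-E_\lambda|f^2
\le3pK\sqrt{2MY}+4p\eta Y+CpM/\eta\;.
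\]
Taking $\eta=1/(16p)$ we find $X\le Y\le Cp^2M$, with $C$ also
independent of $p$. Let $q=n/(n-2)$ and define $\kappa\in(1,q)$ by
$2\kappa-2=\delta(1-\kappa/q)$. H\"older's inequality gives
\[
\int G^2w^{2p\kappa}=\int_{\Omega_\lambda}f^{2\kappa}G^{2-2\kappa}
\le\Big(\int f^{2q}\Big)^{\kappa/q}
\Big(\int_{\Omega_\lambda}G^{-\delta}\Big)^{1-\kappa/q},
\]
and Sobolev's inequality $(\int f^{2q})^{1/q}\le C(X+M)$ turns this
into
\[
\Big(\int G^2w^{2p\kappa}\Big)^{1/\kappa}\le Cp^2\int G^2w^{2p}\;.
\]
We iterate with $p=1,\kappa,\kappa^2,\dots$, starting from
$\int G^2w^2=1$. The result is
$\sup w\le\prod_{j\ge0}(C\kappa^{2j})^{1/(2\kappa^j)}<\infty$, which
proves Eq.~\ref{bound}.

We can now pass to the limit. Any sequence $\lambda\to0^+$ has a
subsequence along which $\psi_\lambda$ tends to a function $\psi$
weakly in $H^1$, in $L^2$ and almost everywhere. Equation~\ref{bound}
gives $0\le\psi\le C\Phi^+$, so $\psi\in H^1_0(\Omega)$. The potential
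energies converge, by (a) and the uniform bound, and so the energy of
$\psi$ is at most $\liminf E_\lambda\le E_0$. It follows that
$E_\lambda\to E_0$ and that
\begin{equation}
\label{limit}
\psi=\sqrt2\,\sum_kc_k\Psi_k^+\;,\qquad\sum_kc_k^2=1\;.
\end{equation}
By Eq.~\ref{flux}, $\mu_\lambda$ converges weakly to a finite positive
measure $\mu$ on $\{\Phi=0\}$. This measure satisfies Eq.~\ref{flux}
with $\psi$, $V_0$ and $E_0$, first for smooth $f$ and then, by
mollification, for continuous $f\in H^1$. The function $\psi$ is
continuous and $u=\psi/\Phi$ is bounded on $\Omega$. By the boundary
regularity noted above, $u$ extends continuously to $\Gamma$, where
$d\mu=\frac12u|\nabla\Phi|\,dS$.

Next we show that the singular set carries no weight,
\begin{equation}
\label{noweight}
\mu(\Sigma)=0\;.
\end{equation}
Let $\gamma$ be a smooth decreasing function equal to $1$ on
$(-\infty,0]$ and to $0$ on $[1,\infty)$. For $\sigma>0$ put
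$\zeta=\gamma(|\nabla\Phi|/\sigma-1)$ and ${\bf Z}=\zeta\nabla\Phi$.
In the limiting form of Eq.~\ref{flux} take $f=\zeta\,\gamma(\Phi/t)$,
which equals $\zeta$ on the node. As $t\to0^+$, the terms containing
an undifferentiated $\gamma(\Phi/t)$ vanish by dominated convergence.
Integrating the remaining term by parts gives
\[
\int\zeta\,d\mu=\frac1{2t}\int\psi\left[
\frac{\gamma''(\Phi/t)}{t}\,{\bf Z}\cdot\nabla\Phi
+\gamma'(\Phi/t)\,\nabla\cdot{\bf Z}\right]d{\bf r}+o(1)\;.
\]
The integrand is confined to $0<\Phi<t$, where $\psi\le Ct$. Also
${\bf Z}\cdot\nabla\Phi\ge0$, and
\[
\frac1t\int_{0<\Phi<t}{\bf Z}\cdot\nabla\Phi
=-\int\min(\Phi^+/t,1)\,\nabla\cdot{\bf Z}\le\int|\nabla\cdot{\bf Z}|\;.
\]
Since $\zeta=1$ on $\Sigma$, we obtain
$\mu(\Sigma)\le C\int|\nabla\cdot{\bf Z}|\le
C\int_{|\nabla\Phi|\le2\sigma}|D^2\Phi|$, with $C$ independent of
$\sigma$. The Hessian $D^2\Phi$ vanishes almost everywhere on the set
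where $\nabla\Phi=0$. Letting $\sigma\to0$ proves Eq.~\ref{noweight}.

The energy difference can be found without differentiating
$\psi_\lambda$ with respect to $\lambda$. Taking $f=\psi$ in
Eq.~\ref{flux} and $f=\psi_\lambda$ in its limiting form, and
subtracting, gives the exact relation
\begin{equation}
\label{exact}
(E_\lambda-E_0)\int\psi\psi_\lambda
=\int(V_\lambda-V_0)\psi\psi_\lambda
+\int\psi\,d\mu_\lambda-\int\psi_\lambda\,d\mu\;.
\end{equation}
The overlap on the left tends to $1$. After division by $\lambda$, the
first term on the right tends to $\int\psi^2V'$, by (a) and
Eq.~\ref{bound}.

For the two surface terms, note that Eq.~\ref{family} gives
$\Phi^\pm/\lambda=\chi^\mp+o(1)$ uniformly on
$\partial\Omega_\lambda$. Let $0\le\rho\le1$ be a continuous function
which vanishes near $\Sigma$. Then $\rho u$ extends to a continuous
function on the torus, and $\rho\psi=\rho u\,\Phi^+$. Weak convergence
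of $\mu_\lambda$ gives
\begin{equation}
\label{first}
\frac1\lambda\int\rho\,\psi\,d\mu_\lambda\to\int\rho\,u\,\chi^-\,d\mu\;.
\end{equation}
For the other term take $f=g\Phi^-$ in Eq.~\ref{flux}, where $g$ is
smooth and vanishes near $\Sigma$. Green's formula on $\{\Phi<0\}$
gives
\[
\int g\Phi^-\,d\mu_\lambda=\frac12\int_\Gamma g\psi_\lambda|\nabla\Phi|\,dS
+\int_{\Phi<0}\psi_\lambda\,(\hat H_\lambda-E_\lambda)(g\Phi)\,d{\bf r}\;.
\]
The last integral extends only over the layer $-\epsilon<\Phi<0$,
whose volume tends to zero and in which $\psi_\lambda\le C\lambda$.
Since $\nabla^2(g\Phi)$ is bounded and $V_\lambda$ is bounded in $L^1$,
this integral is $o(\lambda)$. Therefore
$(2\lambda)^{-1}\int_\Gamma g\psi_\lambda|\nabla\Phi|\,dS\to\int
g\chi^+\,d\mu$. Because $\psi_\lambda/\lambda\le C$ on the node, we may
approximate $\rho u$ uniformly by such functions $g$, and so
\begin{equation}
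\label{second}
\frac1\lambda\int\rho\,\psi_\lambda\,d\mu\to\int\rho\,u\,\chi^+\,d\mu\;.
\end{equation}
If $\rho$ is replaced by $1-\rho$, the left-hand sides of
Eqs.~\ref{first} and~\ref{second} have upper limits of at most
$C\int(1-\rho)\,d\mu$. By Eq.~\ref{noweight} this can be made
arbitrarily small. Both limits therefore hold with $\rho=1$, and
Eq.~\ref{exact} becomes
\begin{equation}
\label{quotient}
\frac{E_\lambda-E_0}{\lambda}\to\int\psi^2V'\,d{\bf r}
-\frac12\int_\Gamma u^2\chi\,|\nabla\Phi|\,dS=\sum_kc_k^2\,d_k\;.
\end{equation}
The surface integral converges absolutely because $u$ is bounded and
$\mu$ is finite. The last equality holds because the $\Psi_k$ have
disjoint supports, and because an odd permutation interchanges $u_+$
and $u_-$ and reverses $\chi$.

If $\ell=1$ every subsequence gives the limit $d_1$. If $\ell>1$, fix
$k$ and add to $V_\lambda$ a fixed smooth symmetric function $W\ge0$
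which is supported inside the pockets of the other $\ell-1$ classes,
and is non-zero in each. This makes class $k$ the only lowest class,
leaves $E_0$, $\Psi_k$ and $d_k$ unchanged, and cannot lower
$E_\lambda$. The case $\ell=1$ then gives the stated properties of
$\Psi_k$ and shows that $\limsup(E_\lambda-E_0)/\lambda\le d_k$.
Equation~\ref{quotient} gives the opposite bound, so the right
derivative is $\min_kd_k$. Replacing $\lambda$ by $-\lambda$ gives the
left derivative and completes the proof of (I).

For $\ell=1$ this result gives a precise meaning to the equations of
Ref.~\cite{huang}. By Eq.~\ref{noweight}, $(\hat H_0-E_0)\Psi_1$ is
exactly the surface density $h=-\frac12(u_+-u_-)|\nabla\Phi|$ on
$\Gamma$. The nodal term in Eq.~\ref{main} is
$2\int_\Gamma h\,(\partial\Psi/\partial\lambda)\,dS$ if
$\partial\Psi/\partial\lambda$ is read as the mean of the one-sided
values $u_\pm\chi$. The measure $(u_+^2-u_-^2)|\nabla\Phi|\,dS$ is
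antisymmetric, so the nodal term vanishes for every antisymmetric
$\chi$ only if $u_+=u_-$. The uncorrected Hellmann-Feynman expression
is thus exact for all motions of the nodes if and only if $\Psi_1$ is
an exact eigenfunction. This extends Rousset's
criterion~\cite{rousset} to singular nodes.

We now ask which trial functions satisfy Eq.~\ref{A}. By compactness
it holds for any smooth $\Phi$ with $\Sigma$ empty. It also holds for
$\Phi=e^{-F}D$, where $D$ is an antisymmetric eigenfunction of any
Hamiltonian whose potential has property (c) with the function $F$.
This covers every product of spin-up and spin-down determinants of
eigenfunctions of a local one-electron potential which is bounded
apart from the nuclear attraction. Kohn-Sham determinants in the local
density approximation are of this kind. Orbitals in a finite basis do
not solve a local equation, but for them we have a second result.

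{\it (II) Let $\Phi_a({\bf r})$ be real analytic in $(a,{\bf r})$ and
not identically zero, where $a=(a_1,a_2,\dots)$ ranges over a connected
open set of finite dimension. Suppose that}
\begin{equation}
\label{heat}
\nabla^2\Phi_a=\sum_jb_j(a)\,\frac{\partial\Phi_a}{\partial a_j}
\end{equation}
{\it for some functions $b_j$. Then $\Phi_a$ satisfies Eq.~\ref{A} for
almost every $a$.}

The values of $a$ for which $\Phi_a\equiv0$ form a null set. It is
therefore enough to show that for almost every $a$
\begin{equation}
\label{bertini}
|\partial\Phi_a/\partial a_j|\le C_a\,(|\Phi_a|+|\nabla\Phi_a|)\;.
\end{equation}
This is a real form of Teissier's idealistic Bertini
theorem~\cite{teissier}, and we give a short proof. By Hironaka's
theorem~\cite{hironaka} there is a proper surjective analytic map
$P=(P_a,P_{\bf r})$ from an analytic manifold onto the space of pairs
$(a,{\bf r})$, such that $\Phi\circ P$ is locally a monomial in
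suitable coordinates $y_i$ times a function without zeros. Take
countably many such charts covering the manifold. In each chart
restrict $P_a$ to every coordinate subspace, including the whole
chart. By Sard's theorem almost every $a$ is a regular value of all
these maps.

Fix such an $a$ and a point $y^0$ with $P_a(y^0)=a$. The derivative of
$P_a$ with respect to those $y_i$ which are non-zero at $y^0$ is
surjective. Near $y^0$ there are therefore smooth vector fields
$\xi_j$, involving only these $\partial/\partial y_i$, for which
$\xi_jP_a$ is the $j$th unit vector. The monomial form gives
$|\xi_j(\Phi\circ P)|\le C|\Phi\circ P|$ near $y^0$, while the chain
rule gives
\[
\xi_j(\Phi\circ P)=\frac{\partial\Phi}{\partial a_j}\circ P
+(\nabla\Phi\circ P)\cdot\xi_jP_{\bf r}\;.
\]
Equation~\ref{bertini} follows at the images of points near $y^0$. The
set $P_a^{-1}(a)$ is compact and $P_{\bf r}$ maps it onto the torus,
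which proves (II).

Equation~\ref{heat} is satisfied by the standard basis sets. Let
$\Phi_a$ be a fixed linear combination of products containing one
orbital for each electron. Examples are single determinants,
multideterminant expansions, and geminal or Pfaffian functions
expanded in orbitals. Both sides of Eq.~\ref{heat} act on one orbital
at a time, so it suffices to check the equation for the orbitals. For
a finite set of real plane waves, the coefficient $a_j$ of a wave with
wave vector ${\bf k}$ has $b_j=-|{\bf k}|^2a_j$. For a primitive
Gaussian $\varphi=c\,Y_le^{-\alpha r^2}$, where $Y_l$ is a solid
harmonic of degree $l$,
\[
\nabla^2\varphi=-4\alpha^2\,\frac{\partial\varphi}{\partial\alpha}
-2(2l+3)\,\alpha c\,\frac{\partial\varphi}{\partial c}\;,
\]
and the same holds for its periodic sum. Thus (I) applies for almost
every choice of plane-wave coefficients, and for almost every choice
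of primitive Gaussian exponents and coefficients. At each such choice
it applies to all perturbations $\chi$, including those which leave
the family.

Some condition of this kind is needed, as the following example shows.

{\it (III) There is an analytic family of two-electron trial functions
with the tiling property for which $E_{\rm D}(\lambda)$ is analytic and
Eq.~\ref{main} converges absolutely, but $dE_{\rm D}/d\lambda<d_1$ at
$\lambda=0$.}

Take two non-interacting electrons of equal spin in a cubic cell of
side $2\pi$, with $V_\lambda=0$. Put $x=x_1-x_2$ and $y=y_1-y_2$, and
let
\begin{equation}
\label{example}
\Phi=\sin^3x-\sin y\cos^2y\;,\qquad{\bf v}=(\cos x\sin y,\,0)\;.
\end{equation}
Let $\Phi_\lambda$ be $\Phi$ transported by the flow of ${\bf v}$, so
that $\chi=-{\bf v}\cdot\nabla\Phi$. Both $\Phi$ and ${\bf v}$ are odd
in $(x,y)$, so $\Phi_\lambda$ is antisymmetric. For each $y$ the set
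$\Omega=\{\Phi>0\}$ is an interval containing $x=\pi/2$. It is
therefore connected, and there are just two pockets for every
$\lambda$. The ground state depends only on $(x,y)$. From here on we
work in this plane, where the Hamiltonian is $-\nabla^2$, and we
normalise the positive ground state $\psi$ on $\Omega$. There are four
singular points, $x\in\{0,\pi\}$, $y=\pm\pi/2$. At each of them
$\nabla^2\Phi\ne0$, so Eq.~\ref{A} fails.

Pulling the energy back to $\Omega$ by the flow gives an analytic
family of quadratic forms with a simple lowest eigenvalue. Hence
$E_{\rm D}$ is analytic, and first-order perturbation theory gives
\begin{equation}
\label{stress}
\frac{dE_{\rm D}}{d\lambda}
=\int_\Omega\Big[(|\nabla\psi|^2-E_0\psi^2)\,\nabla\cdot{\bf v}
-2\sum_{ij}\partial_i\psi\,\partial_j\psi\,\partial_iv_j\Big]
=\int_\Omega\nabla\cdot{\bf Q}\;,
\end{equation}
where ${\bf Q}=(|\nabla\psi|^2-E_0\psi^2){\bf v}-2({\bf v}\cdot
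\nabla\psi)\nabla\psi$. We remove small discs around the singular
points and apply the divergence theorem. On $\Gamma$, with outward
normal ${\bf n}$, we have ${\bf Q}\cdot{\bf n}=-|\nabla\psi|^2\,
{\bf v}\cdot{\bf n}$ and ${\bf v}\cdot{\bf n}=\chi/|\nabla\Phi|$. The
integral over $\Gamma$ is precisely Eq.~\ref{main} in the reduced
coordinates. It remains to examine the discs, in each of which we use
polar coordinates $(s,\theta)$ with $\theta$ measured from the axis of
the cusp.

At the two points with $y=\pi/2$, $\Omega$ is the interior of a cusp
of width of order $s^{3/2}$, and lies in the sector $|\theta|<\pi/8$.
The maximum principle holds in a small enough neighbourhood, and
comparison with the Bessel solution $J_2(\sqrt{E_0}\,s)\cos2\theta$
gives $\psi=O(s^2)$. On the scale $s^{3/2}$ the boundary is uniformly
smooth, so the standard gradient estimate gives
$\nabla\psi=O(s^{1/2})$. These points contribute nothing.

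At $(0,-\pi/2)$, $\Omega$ is the exterior of a cusp. With
$z=-x+i(y+\pi/2)$, its boundary has the analytic parametrisation
$z=t^2+it^3+\cdots$. The map $\omega=\sqrt z$, with $0<\arg z<2\pi$,
opens this into a regular analytic curve $\omega=t+O(t^2)$. The
function $\psi$ vanishes on this curve, and on one side it is positive
and solves $-\nabla_\omega^2\psi=4E_0|\omega|^2\psi$. It is smooth up
to the curve, and Hopf's lemma gives
$\psi=c\,{\rm Im}\,\omega+O(|\omega|^2)$ with $c>0$. Consequently
\[
\nabla\psi=c\,\nabla\big(s^{1/2}\sin(\theta/2)\big)+O(1)\;.
\]
On $\Gamma$ we have $|\nabla\psi|^2=O(1/s)$ and
${\bf v}\cdot{\bf n}=O(s^{1/2})$, so the surface integral converges
absolutely. At the tip, ${\bf v}$ is the unit vector along $\theta=0$.
The radial component of ${\bf Q}$ is therefore
\[
\frac{c^2}{4s}\left[\cos\theta+2\sin^2(\theta/2)\right]+O(s^{-1/2})
=\frac{c^2}{4s}+O(s^{-1/2})\;,
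\]
and the small circle contributes $-\pi c^2/2$. The symmetry
$x\to\pi-x$ gives the same contribution from $(\pi,-\pi/2)$. Hence
\begin{equation}
\label{defect}
\frac{dE_{\rm D}}{d\lambda}=d_1-\pi c^2\;,\qquad c>0\;,
\end{equation}
which proves (III). The additional term is the analogue of the energy
released at the tip of a moving crack~\cite{rice}, and tip terms of
this type are known in shape optimisation~\cite{lamboley}.

Our results concern local potentials, real wave functions, periodic
boundary conditions and the limit of zero time step. They do not cover
open boundary conditions, where new nodes can enter from infinity.
Statement (II) also leaves a null set of parameters undecided, and we
have not shown that a particular optimised trial function avoids it.
The construction of finite-variance estimators for the derivative is a
separate problem, treated in Ref.~\cite{vanrhijn}.

In conclusion, the nodal term found by Huang, Needs and Rajagopal is
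given exactly by an integral over the regular part of the node {\it
whenever the unperturbed trial function satisfies Eq.~\ref{A}}. This
remains true in the presence of Coulomb singularities, singular nodes
and changes of nodal topology. For a general analytic trial function
the singular part of the node can make a further finite contribution,
which the surface formula omits.

\begin{thebibliography}{99}

\bibitem{huang} K.~C. Huang, R.~J. Needs, and G. Rajagopal,
J. Chem. Phys. {\bf 112}, 4419 (2000).

\bibitem{schautz} F. Schautz and H.-J. Flad, J. Chem. Phys. {\bf 110},
11700 (1999).

\bibitem{reply} F. Schautz and H.-J. Flad, J. Chem. Phys. {\bf 112},
4421 (2000).

\bibitem{badinski} A. Badinski, P.~D. Haynes, and R.~J. Needs,
Phys. Rev. B {\bf 77}, 085111 (2008).

\bibitem{review} A. Badinski, P.~D. Haynes, J.~R. Trail, and
R.~J. Needs, J. Phys.: Condens. Matter {\bf 22}, 074202 (2010).

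\bibitem{mcfarland} J. McFarland and E. Manousakis, arXiv:2112.14182.

\bibitem{rousset} M. Rousset, ESAIM: Math. Model. Numer. Anal.
{\bf 44}, 977 (2010).

\bibitem{corners} G. Berkolaiko, Y. Canzani, G. Cox, P. Kuchment, and
J.~L. Marzuola, arXiv:2411.02378.

\bibitem{cusp} M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof, and
T. {\O}stergaard S{\o}rensen, Ann. Henri Poincar\'e {\bf 2}, 77 (2001).

\bibitem{gt} D. Gilbarg and N.~S. Trudinger, {\it Elliptic Partial
Differential Equations of Second Order}, 2nd ed. (Springer, Berlin,
1983).

\bibitem{garofalo} N. Garofalo and F.-H. Lin, Indiana Univ. Math. J.
{\bf 35}, 245 (1986); Commun. Pure Appl. Math. {\bf 40}, 347 (1987).

\bibitem{coifman} R.~R. Coifman and C. Fefferman, Studia Math.
{\bf 51}, 241 (1974).

\bibitem{ceperley} D.~M. Ceperley, J. Stat. Phys. {\bf 63}, 1237 (1991).

\bibitem{davies} E.~B. Davies and B. Simon, J. Funct. Anal. {\bf 59},
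335 (1984).

\bibitem{ratios} A. Logunov and E. Malinnikova, arXiv:1506.08041;
F. Lin and Z. Lin, arXiv:2106.08524; S. Terracini, G. Tortone, and
S. Vita, arXiv:2301.00227; S. Vita, arXiv:2610.28077.

\bibitem{teissier} B. Teissier, in {\it Real and Complex Singularities,
Oslo 1976} (Sijthoff and Noordhoff, Alphen aan den Rijn, 1977), p.~565.

\bibitem{hironaka} H. Hironaka, Ann. Math. {\bf 79}, 109 (1964). The
form used here is Corollary 4.9 of E. Bierstone and P.~D. Milman,
Publ. Math. IH\'ES {\bf 67}, 5 (1988).

\bibitem{rice} J.~R. Rice, J. Appl. Mech. {\bf 35}, 379 (1968).

\bibitem{lamboley} J. Lamboley and M. Pierre, arXiv:math/0609526.

\bibitem{vanrhijn} J. van Rhijn, C. Filippi, S. De Palo, and S. Moroni,
J. Chem. Theory Comput. {\bf 18}, 118 (2022).

\end{thebibliography}

\end{document}
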